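\documentclass[aip,jcp,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\Gc}{G_\text{CNT}}

\begin{document}

\title{An isoperimetric order parameter for driving homogeneous ice nucleation without chain growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a local, rotationally invariant order parameter for ice nucleation that is obtained by maximising the ratio of net ice-like volume to surface area. It needs neither a cluster search nor the removal of chains. For any water model and any local classification of molecules, we prove that it measures the size of a spherical nucleus of any stacking, that sparse chains, loops and sheets of any extent shift the measured radius by at most a constant, and that reclassifying one molecule changes it by a bounded amount. The size of the largest cluster, with or without chain removal, has neither of the last two properties. In the capillarity model, the new order parameter gives the classical nucleation barrier to leading order even if spurious chains cost no free energy, in which case the largest cluster gives no barrier at all. The results are analytical, and no simulations are reported.
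\end{abstract}

\maketitle

\section{Introduction}
Pure water can be kept liquid far below its melting point, because a small crystal gains less free energy from its bulk than it loses at its surface. Freezing begins only when a fluctuation produces a nucleus of critical size. Such fluctuations are so rare that simulations must usually be driven towards them,\cite{Sosso} and what a driven simulation finds depends on the order parameter that it is asked to increase.

Ice has been a particularly difficult case. A spontaneous nucleation event in an all-atom model was reported by Matsumoto and co-workers,\cite{Matsumoto} and early driven simulations relied on global order parameters.\cite{Trout,Quigley} Reinhardt, Doye, Noya and Vega\cite{RDNV} found that biasing the size of the largest ice-like cluster produces chains of molecules and arrests growth. By removing chains from the cluster, they obtained a local, rotationally invariant order parameter with which they grew compact nuclei in TIP4P/2005 water. Haji-Akbari and Debenedetti used the same removal algorithm in their direct calculation of the nucleation rate of TIP4P/Ice.\cite{HD} Barriers and rates have also been obtained by seeding,\cite{Sanz} metadynamics\cite{Niu} and variational umbrella seeding,\cite{Gispen} and the classification of individual molecules has been refined considerably.\cite{LD,CHILL,ES} The step from classified molecules to a nucleus size has changed much less, and the largest connected cluster remains the standard choice.\cite{Gispen,Camarillo,Vargas}

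Chain removal disposes of one kind of artefact, but it does not guarantee that a large value of the order parameter corresponds to a compact nucleus. It also leaves the order parameter discontinuous. Here, we construct an order parameter for which compactness, continuity and tolerance of classification errors can all be proved. We are not aware of an earlier measure of nucleus size with these guarantees.

We first show why existing order parameters lack them (Section~\ref{s:old}), and then define the new one and derive its properties (Section~\ref{s:new}). Section~\ref{s:comp} explains how it and its forces can be computed. In Section~\ref{s:path}, we obtain the free energy profile along it in the capillarity model, and we discuss what remains to be tested in Section~\ref{s:end}.

\section{Order parameters in nucleation studies}\label{s:old}
Most order parameters are built in two steps. Each of the $N$ molecules is first given a score $s_i\in[0,1]$, which is large if its surroundings resemble ice, typically by comparing Steinhardt vectors of neighbouring molecules.\cite{Steinhardt,tenWolde} In Ref.~\onlinecite{RDNV}, for example, $s_i=1$ if molecule $i$ has at most four neighbours and at least three of its bonds are staggered or eclipsed according to an $l=3$ dot product, and $s_i=0$ otherwise. The scores are then combined into a single number. We are concerned with the second step, and our results hold for any scores that depend on a bounded neighbourhood and are unchanged by rigid motions.

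\subsection{Global order parameters}
The sum $\sum_i s_i$ responds gently to each molecule and is easily made differentiable.\cite{ES} However, it assigns the same value to a nucleus, a chain and the same number of scattered molecules, and its value in the liquid grows in proportion to $N$. These defects can be reduced by confining the bias to a probe volume,\cite{Marks,Arnold} at the price of prescribing the size and shape of the region in which the crystal may form.

\subsection{Local order parameters}
The size $n$ of the largest connected cluster of ice-like molecules requires no such prescription. In the algorithm of Ref.~\onlinecite{RDNV}, a molecule with only one neighbour in the cluster is deleted, unless that neighbour has three others, and this is repeated until nothing changes. Two problems remain. We demonstrate them with patterns of scores on a fixed ice network.

First, $n$ can be arbitrarily large without there being any bulk ice. Every molecule in a closed loop has two neighbours, and every molecule in the interior of a single basal bilayer has three, so both structures survive chain removal. A stricter threshold does not help: requiring three neighbours still cannot attack the interior of a sheet, while repeatedly requiring four erodes every finite crystal completely.

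Secondly, one molecule can change $n$ by an amount comparable to $n$ itself. If one molecule of a loop is reclassified, the whole loop is deleted. This kind of jump is not peculiar to one algorithm. Consider any rule that retains all molecules deeper than some distance $d$ inside an ice-like region, retains none further than $d$ from an ice-like molecule, and reports the largest connected set. Take two ice-like spheres of $m$ molecules, joined by a rod whose fixed length and width are large compared with $d$ and the neighbour cutoff. Reclassify the molecules of the rod as liquid one at a time. While the cores of the spheres are connected, $n\ge 2m-O(m^{2/3})$, and when they are not, $n\le m+O(m^{2/3})$. They are connected at the start and not at the end, so some single molecule changes $n$ by at least $m-O(m^{2/3})$.

Jumps of the cluster size are a practical concern. They have required a modified form of forward flux sampling,\cite{jFFS} and they obstruct the calculation of bias forces.\cite{PVP} Smooth weights can be attached to the members of a cluster,\cite{Tribello} but the cluster search itself remains discrete.

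\section{An order parameter for homogeneous ice nucleation}\label{s:new}
\subsection{Definition}
The molecules occupy distinct positions $\bm r_i$ in a periodic cubic box of side $L$, and sums over molecules include their images. We share space between them using Shepard weights,\cite{Shepard}
\begin{equation}
\chi_i(\bm x)=\frac{W(|\bm x-\bm r_i|)}{\max\{1/16,\ \sum_j W(|\bm x-\bm r_j|)\}},
\end{equation}
where $W(r)=(a/r-1)^2$ for $r<a$ and $W(r)=0$ otherwise. The range $a<L/2$ is a molecular length, such as 5\,\AA. We have $\chi_i(\bm r_i)=1$ by continuity, and $\sum_i\chi_i\le1$. We call a configuration \emph{void-free} if every point is within $0.8a$ of a molecule, in which case $\sum_i\chi_i=1$. The volume belonging to molecule $i$ is $v_i=\int\chi_i$.

The local ice fraction and the net ice content are
\begin{equation}
u(\bm x)=\sum_i s_i\chi_i(\bm x),\qquad \phi(\bm x)=\frac{u(\bm x)-\theta}{1-\theta},
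\end{equation}
where $0<\theta<1$ is a threshold. With the natural choice $\theta=1/2$, $\phi$ is $+1$ in ice and $-1$ in the liquid. Writing $|A|$ and $P(A)$ for the volume and surface area of a region $A$, we define
\begin{equation}\label{e:def}
R=\sup_A\frac{3}{P(A)}\int_A\phi,\qquad \Lambda=\frac{4\pi R^3}{3v},
\end{equation}
where $v$ is the volume per molecule in ice. The supremum is over all regions of positive volume and finite area that fit inside some translate of the box. Their shape is otherwise free, and they may contain liquid-like molecules. Very small regions have ratios near zero, so $R\ge0$.

The radius $R$, or equivalently the size $\Lambda$, is our order parameter. It does not decrease when any score is raised. It uses no reference orientation or stacking sequence, and is unchanged by rigid motions of the system and its box. We write $R[u]$ when applying Eq.~\eqref{e:def} to another field with $0\le u\le1$.

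The variational problem in Eq.~\eqref{e:def} is not new. It is a weighted form of Cheeger's problem,\cite{Cheeger} which arises in continuous network flows,\cite{Strang} landslide modelling\cite{Ionescu} and, as the dual of total variation, image analysis.\cite{Meyer} Our contribution is its use as a nucleation order parameter and the consequences derived below.

We use standard facts about regions of finite area.\cite{Maggi} Besides the divergence theorem and the coarea formula, these are the isoperimetric inequality $P(A)^3\ge36\pi|A|^2$, the bound $P(A\setminus B)\le P(A)+P(B)$, and the translation estimate
\begin{equation}\label{e:shift}
\int|\ind A(\bm x+\bm z)-\ind A(\bm x)|\,d\bm x\le\int_{\partial A}|\bm z\cdot\bm n|\,dS,
\end{equation}
where $\ind A$ is the indicator function of $A$ and $\bm n$ is its normal. Intersection with a convex set does not increase area. Finally, a sequence of regions of bounded area in a bounded domain has a subsequence that converges in volume, and area cannot increase in the limit.

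One consequence is used throughout. Suppose that a region $A$ has ratio $\rho=3\int_A\phi/P(A)>0$. Since $\phi\le1$,
\[
\tfrac13\rho P(A)\le|A|\le P(A)^{3/2}/\sqrt{36\pi},
\]
and therefore
\begin{equation}\label{e:basic}
P(A)\ge4\pi\rho^2,\qquad \tfrac43\pi\rho^3\le\int_A\phi .
\end{equation}
As $\phi\le u$, it follows that $\Lambda v\le\sum_{i=1}^N s_iv_i$, so $\Lambda$ never overstates the amount of ice.

If $R>0$, the supremum is attained. Indeed, a maximising sequence can be moved by lattice vectors into a cube of side $2L$, and its areas are bounded because $P(A)\le3L^3/\rho$. A subsequence converges, and the limit has positive volume by Eq.~\eqref{e:basic} and a ratio of at least $R$. We call such a region \emph{optimal}.

\subsection{Compact nuclei}
\textbf{Property 1.} \emph{Suppose that all molecules with $s_i>0$ lie in spheres of radii $r_1\ge r_2\ge\dots$, and that the concentric spheres of radii $(r_j+a)\theta^{-1/3}$ and their images are disjoint. Then $R\le r_1+a$. If the configuration is void-free and every molecule in the first sphere has $s_i=1$, then also $R\ge r_1-a$.}

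For the lower bound, take $A$ to be the concentric sphere of radius $r_1-a$, on which $\phi=1$. For the upper bound, let $f_j$ equal $1$ within $r_j+a$ of the $j$th centre, $-\theta/(1-\theta)$ from there to the radius $(r_j+a)\theta^{-1/3}$, and zero beyond. Then $\phi\le\sum_jf_j$ and $\int f_j=0$. By Gauss's law, the radial field $\bm E_j$ with divergence $f_j$ vanishes outside the enlarged sphere and satisfies $|\bm E_j|\le(r_j+a)/3$. These fields do not overlap, so for every $A$,
\[
\int_A\phi\le\int_{\partial A}\sum_j\bm E_j\cdot\bm n\,dS\le\tfrac13(r_1+a)P(A),
\]
as required.

Thus a spherical nucleus of $m$ molecules, whether cubic, hexagonal or stacking-disordered, gives $\Lambda=m[1+O(m^{-1/3})]$. Separated smaller nuclei do not add to it, however many there are. The largest nucleus is selected without a cluster search.

\subsection{Chains and sheets}
Let $u_\ell(\bm x)$ be the average of $u$ within a sphere of radius $\ell$ centred on $\bm x$. We call $u$ \emph{$\ell$-sparse} if $u_\ell\le\theta$ everywhere. The ice-like volume that an extended chain or loop puts in such a sphere grows only as $\ell$, and that of a flat sheet as $\ell^2$. These structures are therefore $\ell$-sparse for a value of $\ell$ that depends on their thickness but not on their extent. The definition also covers branched and percolating networks.

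\textbf{Property 2.} \emph{For every configuration and every $\ell>0$,}
\begin{equation}\label{e:coarse}
|R[u]-R[u_\ell]|\le\kappa\ell,\qquad \kappa=\frac{9}{16(1-\theta)}.
\end{equation}
\emph{In particular, $R\le\kappa\ell$ if $u$ is $\ell$-sparse.}

Spherical averaging is a symmetric operation, so
\[
\int_A(u-u_\ell)=\int(u-\tfrac12)\,[\ind A-(\ind A)_\ell],
\]
where the constant $\frac12$ may be inserted because the square bracket integrates to zero. The average of $|\bm z\cdot\bm n|$ over $|\bm z|\le\ell$ is $3\ell/8$. Equation~\eqref{e:shift} therefore bounds the integral of the modulus of the bracket by $3\ell P(A)/8$. Since $|u-\frac12|\le\frac12$, we obtain $|\int_A(u-u_\ell)|\le3\ell P(A)/16$. Multiplying by $3/[(1-\theta)P(A)]$ shows that the ratio of every region changes by at most $\kappa\ell$, which proves Eq.~\eqref{e:coarse}. If $u$ is $\ell$-sparse, then $R[u_\ell]=0$.

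Read in reverse, Property 2 is a certificate of compactness. With $\theta=1/2$, for every $\ell<8R/9$ there is a sphere of radius $\ell$ that is more than half ice-like. A simulation that has reached a value $\Lambda$ thus necessarily contains a predominantly ice-like sphere of volume $0.7\Lambda v$.

The same result controls chains attached to a nucleus. Take a fully ice-like sphere of radius $r$ in a void-free configuration, and add any set of ice-like molecules that is $\ell$-sparse on its own. Then $u_\ell\le\theta$ beyond a distance $r+a+\ell$ from the centre and its images, so $R[u_\ell]\le r+a+\ell$ by Eq.~\eqref{e:basic}. Hence
\begin{equation}
r-a\le R\le r+a+(1+\kappa)\ell ,
\end{equation}
regardless of the number, length or topology of the appendages. A bias can gain no more from all of them together than from a surface layer of fixed thickness.

\subsection{Response to individual molecules}
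\textbf{Property 3.} \emph{For any two fields $u$ and $u'$,}
\begin{equation}\label{e:lip}
|\Lambda[u']-\Lambda[u]|\le\frac{3}{(1-\theta)v}\int_\text{box}|u'-u| .
\end{equation}
\emph{With $\theta=1/2$, reclassifying molecule $i$ thus changes $\Lambda$ by at most $6v_i/v$.}

Suppose that $R'>R$, let $A$ be optimal for $u'$, and put $D=\int_\text{box}|\phi'-\phi|$. Using $A$ as a trial region for $u$, and then Eq.~\eqref{e:basic},
\[
R'-R\le\frac{3D}{P(A)}\le\frac{3D}{4\pi R'^2}.
\]
It follows that $\frac43\pi(R'^3-R^3)\le4\pi R'^2(R'-R)\le3D$, which is Eq.~\eqref{e:lip}.

The bound is independent of the sizes of the nucleus and the system, and it holds even as two nuclei merge. Moving one molecule alters $u$ only near its old and new positions, so this too changes $\Lambda$ by a bounded amount.

A strict order parameter could have plateaux on which no single molecule is rewarded for joining the crystal. For instance, the order parameter of Ref.~\onlinecite{RDNV} does not register clusters smaller than a ring, so a seed must first appear spontaneously. This does not happen here.

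\textbf{Property 4.} \emph{Fix the positions in a void-free configuration. If $R=0$, setting any one score to $1$ makes $R$ positive. If $R>0$ and an optimal region $A$ fits in a cube of side less than $L$, there is a molecule with $s_i<1$ and $\int_A\chi_i>0$, and raising its score strictly increases $R$.}

The first statement holds because $\phi$ is continuous and equals $1$ at a molecule of score $1$. For the second, suppose that there is no such molecule. Then $\phi=1$ almost everywhere in $A$. In a void-free configuration, $\phi$ is continuously differentiable; near $\bm r_i$, this is seen by dividing the numerator and denominator of each weight by $W(|\bm x-\bm r_i|)$. The gradient of $\phi$ vanishes wherever $\phi$ takes its maximum value of $1$. Dilating $A$ by a factor $1+\epsilon$ therefore multiplies $\int_A\phi$ by $(1+\epsilon)^3[1-o(\epsilon)]$ and its area by $(1+\epsilon)^2$. For small $\epsilon$, this increases the ratio, contradicting optimality. The required molecule therefore exists, and raising its score increases $\int_A\phi$ at fixed $P(A)$.

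\subsection{Misclassified molecules}
A cluster search needs a strict classification, since $n$ becomes proportional to $N$ once falsely ice-like molecules percolate. Equation~\eqref{e:def} does not. To quantify this, we fix the positions and let the scores be random, $s_i=\bar s_i+\xi_i$, with means $\bar s_i$. We assume that
\begin{equation}\label{e:subg}
\Big\langle\exp\sum_it_i\xi_i\Big\rangle\le\exp\Big(\tfrac12\sigma^2\sum_it_i^2\Big)
\end{equation}
for all real $t_i$. For independent scores, this holds with $\sigma^2=1/4$.\cite{Hoeffding} If the molecules can be divided into $k$ groups, with independence within each group, H\"older's inequality gives $\sigma^2=k/4$, so correlations of finite range are allowed. Let $\bar R$ be the radius computed from the mean scores, and let $v_\text{m}=\max_iv_i$.

\textbf{Property 5.} \emph{For any $0<b\le L$, we have $|R-\bar R|\le24b/(1-\theta)$, except with probability at most}
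\begin{equation}\label{e:prob}
\frac{16}{7}\Big(\frac Lb\Big)^3\exp\Big(-\frac{b^3}{2\sigma^2v_\text{m}}\Big).
\end{equation}

We use a multiscale argument of the kind familiar from random matching, where the same logarithmic rate occurs.\cite{Shor} Let $\psi=\sum_i\xi_i\chi_i$, so that $|\psi|\le1$. Divide space into nested cubes of side $\ell_j=2^{-j}L$ for $j=0,\dots,J$, where $b\le\ell_J<2b$. Let $\psi_j$ be the function that equals the average of $\psi$ on each cube of level $j$.

Each such average has the form $\sum_it_i\xi_i$, with $0\le t_i\le v_\text{m}/\ell_j^3$ and $\sum_it_i\le1$. Thus $\sum_it_i^2\le v_\text{m}/\ell_j^3$. By Eq.~\eqref{e:subg} and the exponential Markov inequality, its modulus exceeds $(b/\ell_j)^{3/2}$ with probability at most $2\exp(-b^3/2\sigma^2v_\text{m})$. The box contains at most $\frac87(L/b)^3$ cubes of all levels. Except with the probability in Eq.~\eqref{e:prob}, therefore, $|\psi_j|\le(b/\ell_j)^{3/2}$ everywhere for every $j$.

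On an interval of length $\ell$, a function $f$ with mean $\bar f$ obeys $\int|f-\bar f|\le\frac\ell2\int|f'|$. Averaging over the three coordinates in turn gives $\int|f-\bar f|\le\frac{\sqrt3}{2}\ell\int|\nabla f|$ on a cube. Taking $f=\ind A$ and summing over cubes, we find that for any bounded $g$ with level-$j$ averages $g_j$,
\[
\Big|\int_A(g-g_j)\Big|=\Big|\int g\,[\ind A-(\ind A)_j]\Big|\le\tfrac{\sqrt3}{2}\ell_jP(A)\sup|g| .
\]
We apply this to all but the last term of
\[
\psi=(\psi-\psi_J)+\sum_{j=0}^{J-1}(\psi_{j+1}-\psi_j)+\psi_0 .
\]
For the last term, we use $|A|\le LP(A)/2$, which follows from the divergence theorem for a field linear in one coordinate. The result is
\[
\Big|\int_A\psi\Big|\le\sqrt3\,b\Big[1+\sum_{j=0}^J(b/\ell_j)^{1/2}\Big]P(A)<8bP(A)
\]
for all $A$ simultaneously. Multiplying by $3/[(1-\theta)P(A)]$ proves Property 5.

At fixed density, the choice $b^3=4\sigma^2v_\text{m}\ln N$ gives an error $O[(\ln N)^{1/3}]$, except with probability $O(1/N)$. A liquid with all $\bar s_i\le\theta$ has $\bar R=0$, and so $\Lambda=O(\ln N)$ even when its ice-like molecules percolate. If a void-free configuration also contains a sphere of radius $r<L/2$ in which $\bar s_i=s_\text{ice}>\theta$, put $c=(s_\text{ice}-\theta)/(1-\theta)$. A spherical trial region and Eq.~\eqref{e:basic}, applied to the mean of $\phi/c$, give $|\bar R/c-r|\le a$. Hence $R/c$ recovers $r$ to within $O[(\ln N)^{1/3}]$. The distributions of the scores in the two phases may overlap heavily, provided that their means lie on opposite sides of $\theta$.

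\section{Computational details}\label{s:comp}
The search over shapes is a convex problem.\cite{Strang} Choose a translate of the box and cover it with a regular tetrahedral mesh of spacing $h$. Let $g\ge0$ be continuous, linear on each tetrahedron and zero on the faces of the box, and define
\begin{equation}\label{e:socp}
R_h=\max\Big\{3\int\phi g\ :\ \int|\nabla g|\le1\Big\}.
\end{equation}
This is a second-order cone programme in the nodal values of $g$, and can be solved to a given accuracy in polynomial time. If $h\le R$ and an optimal region $A$ lies at least $3\sqrt{Rh}$ from the faces, then
\begin{equation}\label{e:disc}
R-C\sqrt{Rh}\le R_h\le R .
\end{equation}
Here and below, $C$ denotes constants that depend only on $\theta$ and the shape of the mesh. The dependence on the choice of translate can be removed by maximising over translates by mesh vectors.

The upper bound follows by applying Eq.~\eqref{e:def} to the regions $\{g>t\}$ and integrating over $t$ with the coarea formula. For the lower bound, we use the usual smoothing argument for total variation problems.\cite{Bartels} Convolve $\ind A$ with a smooth non-negative kernel of unit integral and radius $\ell=\sqrt{Rh}$. The result $f$ obeys $\int|f-\ind A|\le\ell P(A)$ and $\int|\nabla f|\le P(A)$. Its second derivatives at a point are at most $C\ell^{-4}$ times the area of $\partial A$ within a distance $\ell$. Taylor's theorem on each tetrahedron then shows that its linear interpolant $g$ satisfies
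\[
\int|g-\ind A|\le C\ell P(A),\qquad \int|\nabla g|\le(1+Ch/\ell)P(A).
\]
Thus $R_h\ge(R-C\ell)/(1+Ch/\ell)$, which gives Eq.~\eqref{e:disc}. The properties derived for $R$ carry over to $R_h$ up to this error.

Bias forces are available if the scores are Lipschitz functions of the coordinates. This can be arranged by replacing cutoffs and thresholds with ramps and regularising the normalisation of the Steinhardt vectors. Provided that molecules keep a minimum separation, $\phi$ is then Lipschitz in the coordinates. By Property 3, so is $\Lambda$, which is consequently differentiable almost everywhere.

Let $A$ be optimal at such a configuration. The ratio of this fixed region is a lower bound on $R$ at nearby configurations and equals $R$ at this one, so the two have the same gradient. At fixed $L$, therefore,
\begin{equation}
\nabla_j\Lambda=\frac{12\pi R^2}{vP(A)}\int_A\nabla_j\phi,\qquad|\nabla_j\Lambda|\le\frac3v\int_A|\nabla_j\phi| ,
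\end{equation}
where we have again used Eq.~\eqref{e:basic}. The gradient on each molecule is bounded independently of the size of the nucleus. It is exactly zero for molecules further from $A$ than $a$ plus the range of the scores, including those in chains that lead away from the nucleus. The bias can thus be included in molecular dynamics, whereas in the hybrid Monte Carlo scheme of Ref.~\onlinecite{RDNV} it enters only at the acceptance step.

\section{Nucleation pathways}\label{s:path}
An order parameter that discounts some ice-like molecules might distort the free energy profile. We examine this in the capillarity model, in an unbounded liquid. True ice occupies a bounded region $\Omega$ of any shape, not necessarily connected, with free energy
\begin{equation}
G(\Omega)=\gamma P(\Omega)-\Delta g\,|\Omega| ,
\end{equation}
where $\gamma$ is the interfacial free energy and $\Delta g>0$ is the driving force per unit volume. For spheres, this is the profile of classical nucleation theory,
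\[
\Gc(R)=4\pi R^2(\gamma-\Delta g\,R/3),
\]
which has its maximum $G^*$ at $R^*=2\gamma/\Delta g$ and returns to zero at $3R^*/2$.

We add spurious structures, which the scores count as ice although they are not. They form a field $0\le w\le1$ of bounded support, and the order parameter sees $u=\max(\ind\Omega,w)$. We require only that $R[w]\le\delta$. By Property 2, all $\ell$-sparse structures are allowed if $\delta=\kappa\ell$. Their free energy is zero when $w=0$ and is otherwise arbitrary but non-negative. Let $F(R)$ be the infimum of the total free energy over all $\Omega$ and $w$ with $R[u]=R$.

\textbf{Property 6.} \emph{For $\delta<R\le3R^*/2$,}
\begin{equation}\label{e:profile}
(1-\delta/R)^2\,\Gc(R)\le F(R)\le\Gc(R).
\end{equation}
\emph{If $2\delta<R<3R^*/2$, every state at this $R$ whose free energy is at most $\Gc(R)$ is nearly spherical, in the sense that}
\begin{equation}\label{e:sphere}
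36\pi|\Omega|^2/P(\Omega)^3\ge(1-2\delta/R)^2 .
\end{equation}

A sphere of radius $R$ with $w=0$ has order parameter exactly $R$, by Eq.~\eqref{e:basic}, and this gives the upper bound. For the lower bound, using $\Omega$ as a trial region gives $3|\Omega|\le RP(\Omega)$, so
\begin{equation}\label{e:G}
G(\Omega)\ge(\gamma-\Delta g\,R/3)\,P(\Omega).
\end{equation}
It remains to bound $P(\Omega)$ from below. An optimal region $A$ exists, since trial regions can be intersected with a sphere containing the support of $u$. Outside $\Omega$ we have $u=w$, so
\begin{align*}
RP(A)=3\int_A\phi&\le3|\Omega|+\delta P(A\setminus\Omega)\\
&\le3|\Omega|+\delta\,[P(A)+P(\Omega)].
\end{align*}
As $P(A)\ge4\pi R^2$ and $R>\delta$, this implies
\begin{equation}\label{e:vol}
4\pi R^2(R-\delta)\le3|\Omega|+\delta P(\Omega).
\end{equation}
Write $P(\Omega)=4\pi y^2$. The isoperimetric inequality gives $3|\Omega|\le4\pi y^3$, and hence $R^2(R-\delta)\le y^2(y+\delta)$. If $y$ were less than $R-\delta$, the right-hand side would be less than $(R-\delta)^2R$, which is impossible. Thus $P(\Omega)\ge4\pi(R-\delta)^2$, and Eq.~\eqref{e:G} gives Eq.~\eqref{e:profile}.

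Finally, if the free energy is at most $\Gc(R)$, Eq.~\eqref{e:G} gives $P(\Omega)\le4\pi R^2$. Equation~\eqref{e:vol} then gives $3|\Omega|\ge4\pi R^2(R-2\delta)$, and these two bounds yield Eq.~\eqref{e:sphere}.

For $\delta<R^*$, the barrier along $R$ therefore lies between $(1-\delta/R^*)^2G^*$ and $G^*$. Without spurious structures, the classical profile is exact and the sphere is the only minimising shape. The comparison with the largest cluster is direct. If spurious molecules cost $\varepsilon$ each, a loop of $n$ of them survives chain removal, so the profile along $n$ is at most $\varepsilon n$. As $\varepsilon\to0$, this profile shows no barrier at all, whereas Eq.~\eqref{e:profile} holds unchanged.

One might hope to penalise non-compact shapes more severely still. In a precise sense, this cannot be done. Set $w=0$, and consider the limit in which trial regions may contain no liquid,
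\[
R_\text{C}(\Omega)=\sup_{A\subset\Omega}3|A|/P(A).
\]
Call a non-negative measure of radius $r(\Omega)$ \emph{faithful} if it is exact for spheres, does not decrease when ice is added, and gives the profile $\Gc(r)$ for $0\le r\le3R^*/2$ at every $\gamma$ and $\Delta g$.

\textbf{Property 7.} \emph{$R$ and $R_\text{C}$ are faithful, and every faithful measure satisfies $r(\Omega)\ge R_\text{C}(\Omega)$. Moreover, $R=R_\text{C}$ for convex $\Omega$, and $R\to R_\text{C}$ for every $\Omega$ as $\theta\to1$.}

Both $R$ and $R_\text{C}$ are monotone and lie between $3|\Omega|/P(\Omega)$ and $(3|\Omega|/4\pi)^{1/3}$. The first bound gives Eq.~\eqref{e:G} and the second gives $P(\Omega)\ge4\pi R^2$, so both are faithful.

Now let $r$ be faithful, and let $A\subset\Omega$ have positive volume. If $r(A)$ were zero, $G(A)$ would have to be non-negative for every $\Delta g$, which is false. We may therefore choose $\Delta g=3\gamma/r(A)$. Then $G(A)\ge\Gc(r(A))=0$, that is, $3|A|/P(A)\le r(A)\le r(\Omega)$. Maximising over $A$ gives $R_\text{C}\le r$.

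For convex $\Omega$, replacing a trial region by its intersection with $\Omega$ cannot lower a positive ratio, so $R=R_\text{C}$. For general $\Omega$, optimal regions satisfy $|A\setminus\Omega|\le(1-\theta)|\Omega|/\theta$, $P(A)\le3|\Omega|/R_\text{C}$ and $|A|\ge4\pi R_\text{C}^3/3$. As $\theta\to1$, $R$ decreases, and a subsequence of these regions converges to a subset of $\Omega$ whose ratio is at least the limit of $R$. This limit is therefore $R_\text{C}$.

\section{Discussion and conclusions}\label{s:end}
We have replaced the cluster search and chain removal by a single isoperimetric maximisation. The resulting order parameter keeps the locality and rotational invariance of that of Reinhardt and co-workers, and it can use the same molecular scores or any of their successors. It improves on the largest cluster in four respects:
\begin{itemize}
\item a large value certifies a compact, predominantly ice-like region;
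\item the response to one molecule is bounded by a constant instead of being of the order of the nucleus size;
\item the measured radius survives random classification errors beyond their percolation threshold;
\item the capillarity barrier survives spurious structures of arbitrarily low free energy.
\end{itemize}

Several limitations should be stressed. We have not run simulations, so the efficiency of driving an all-atom model with $\Lambda$, and the cost of solving Eq.~\eqref{e:socp} along a trajectory, remain to be measured. Properties 1--4 are deterministic and independent of the water model, but they concern the order parameter and do not remove the slow dynamics of supercooled water. Property 5 assumes a model of the classification errors, and its constant is too large to be quantitative for small nuclei. Properties 6 and 7 refer to the isotropic capillarity model, which neglects the entropy of shape fluctuations. Finally, $\Lambda$ certifies compactness and not crystallography: a dense region that the scores wrongly regard as ice will be counted.

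The natural next test is to repeat the TIP4P/2005 umbrella sampling of Ref.~\onlinecite{RDNV} with $\Lambda$ as the biased variable, starting directly from the liquid and using more permissive scores than a cluster search can tolerate.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Sosso} G.~C.~Sosso \textit{et al.}, Chem. Rev. \textbf{116}, 7078 (2016).
\bibitem{Matsumoto} M.~Matsumoto, S.~Saito, and I.~Ohmine, Nature \textbf{416}, 409 (2002).
\bibitem{Trout} R.~Radhakrishnan and B.~L.~Trout, J. Am. Chem. Soc. \textbf{125}, 7743 (2003).
\bibitem{Quigley} D.~Quigley and P.~M.~Rodger, J. Chem. Phys. \textbf{128}, 154518 (2008).
\bibitem{RDNV} A.~Reinhardt, J.~P.~K.~Doye, E.~G.~Noya, and C.~Vega, J. Chem. Phys. \textbf{137}, 194504 (2012); arXiv:1208.6033.
\bibitem{HD} A.~Haji-Akbari and P.~G.~Debenedetti, Proc. Natl. Acad. Sci. USA \textbf{112}, 10582 (2015).
\bibitem{Sanz} E.~Sanz \textit{et al.}, J. Am. Chem. Soc. \textbf{135}, 15008 (2013).
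\bibitem{Niu} H.~Niu, Y.~I.~Yang, and M.~Parrinello, Phys. Rev. Lett. \textbf{122}, 245501 (2019).
\bibitem{Gispen} W.~Gispen \textit{et al.}, arXiv:2402.13892 (2024).
\bibitem{LD} W.~Lechner and C.~Dellago, J. Chem. Phys. \textbf{129}, 114707 (2008).
\bibitem{CHILL} A.~H.~Nguyen and V.~Molinero, J. Phys. Chem. B \textbf{119}, 9369 (2015).
\bibitem{ES} P.~M.~Piaggi and M.~Parrinello, J. Chem. Phys. \textbf{150}, 244119 (2019).
\bibitem{Camarillo} M.~Camarillo, J.~Oller-Iscar, M.~M.~Conde, J.~Ram\'irez, and E.~Sanz, arXiv:2601.05758 (2026).
\bibitem{Vargas} F.~Sulantay Vargas, K.~Sinaeian, and A.~Haji-Akbari, arXiv:2609.19646 (2026).
\bibitem{Steinhardt} P.~J.~Steinhardt, D.~R.~Nelson, and M.~Ronchetti, Phys. Rev. B \textbf{28}, 784 (1983).
\bibitem{tenWolde} P.~R.~ten Wolde, M.~J.~Ruiz-Montero, and D.~Frenkel, J. Chem. Phys. \textbf{104}, 9932 (1996).
\bibitem{Marks} S.~M.~Marks, Z.~Vicars, A.~U.~Thosar, and A.~J.~Patel, J. Phys. Chem. B \textbf{127}, 6125 (2023).
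\bibitem{Arnold} B.~Arnold, J.~Daligault, D.~Saumon, and S.~X.~Hu, arXiv:2602.00354 (2026).
\bibitem{jFFS} A.~Haji-Akbari, J. Chem. Phys. \textbf{149}, 072303 (2018).
\bibitem{PVP} P.~M.~Piaggi, O.~Valsson, and M.~Parrinello, Faraday Discuss. \textbf{195}, 557 (2016).
\bibitem{Tribello} G.~A.~Tribello, F.~Giberti, G.~C.~Sosso, M.~Salvalaglio, and M.~Parrinello, J. Chem. Theory Comput. \textbf{13}, 1317 (2017).
\bibitem{Shepard} D.~Shepard, in \textit{Proceedings of the 23rd ACM National Conference} (1968), p.~517; R.~Franke and G.~Nielson, Int. J. Numer. Methods Eng. \textbf{15}, 1691 (1980).
\bibitem{Cheeger} J.~Cheeger, in \textit{Problems in Analysis} (Princeton University Press, 1970), p.~195.
\bibitem{Strang} G.~Strang, Math. Program. \textbf{26}, 123 (1983).
\bibitem{Ionescu} I.~R.~Ionescu and T.~Lachand-Robert, Calc. Var. Partial Differ. Equ. \textbf{23}, 227 (2005); G.~Carlier and M.~Comte, J. Funct. Anal. \textbf{250}, 214 (2007).
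\bibitem{Meyer} Y.~Meyer, \textit{Oscillating Patterns in Image Processing and Nonlinear Evolution Equations} (American Mathematical Society, 2001).
\bibitem{Maggi} F.~Maggi, \textit{Sets of Finite Perimeter and Geometric Variational Problems} (Cambridge University Press, 2012); L.~Ambrosio, N.~Fusco, and D.~Pallara, \textit{Functions of Bounded Variation and Free Discontinuity Problems} (Oxford University Press, 2000).
\bibitem{Hoeffding} W.~Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963); for the extension to groups, see S.~Janson, Random Struct. Algorithms \textbf{24}, 234 (2004).
\bibitem{Shor} P.~W.~Shor and J.~E.~Yukich, Ann. Probab. \textbf{19}, 1338 (1991).
\bibitem{Bartels} S.~Bartels, SIAM J. Numer. Anal. \textbf{50}, 1162 (2012).
\end{thebibliography}

\end{document}
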